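\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\con}{\smallfrown}
\newcommand{\lbf}{\mathcal{L}_{\mathbf{f}}}
\newcommand{\llf}{\mathcal{L}_{\mathbf{f},f}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\SB}{\mathbf{\Sigma}}
\newcommand{\PB}{\mathbf{\Pi}}
\newcommand{\bt}{\mathbb{N}^{<\mathbb{N}}}
\newcommand{\ct}{2^{<\mathbb{N}}}
\newcommand{\sg}{\sigma}
\newcommand{\bs}{\mathbf{f}=(f_n)_n}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\wf}{\mathrm{WF}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}

\begin{document}

\title[Convergent subsequences in the first Baire class]{Convergent
subsequences in the first Baire class: short proofs of two theorems of Dodos}
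\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a sequence $\bs$ of Borel functions on a Polish space, let $\lbf$ be
the set of its pointwise convergent subsequences. P. Dodos proved that the
separation rank is bounded on every Borel subset of $\lbf$ whose limits are
Baire-1. He also proved that if $\mathbf{f}$ is dense in a Rosenthal compact
$\kk$, then $\lbf$ is $\PB^1_1$-complete when $\kk$ is not first countable,
and Borel when $\kk$ is pre-metric of degree exactly two. We give short proofs
of these results. They use neither $\PB^1_1$-ranks nor uniformization
theorems, and they quote no result on Rosenthal compacta.
\end{abstract}

\maketitle


\section{Introduction}

A pointwise compact set of real-valued Baire-1 functions on a Polish space $X$
is called a Rosenthal compact on $X$. Sequences are enough to describe the
topology of such a set: it is sequentially compact by a theorem of
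H. P. Rosenthal \cite{Ro}, and Fr\'{e}chet by a theorem of J. Bourgain,
D. H. Fremlin and M. Talagrand \cite{BFT}. G. Debs \cite{De} showed that
convergent subsequences can even be extracted in a Borel way.

P. Dodos \cite{Do} studied the set of all convergent subsequences of a given
sequence $\bs$, that is,
\[ \lbf=\{ L\in[\nn]: (f_n)_{n\in L} \text{ converges pointwise}\}, \]
where $[\nn]$ is the space of infinite subsets of $\nn$. Write $f_L$ for the
limit along $L\in\lbf$. The purpose of this paper is to simplify the proofs of
the two principal theorems of \cite{Do}. One of them \cite[Theorem C]{Do}
concerns the separation rank $\alpha$ of the limits.
\bigskip

\noindent \textbf{Theorem A.} \textit{Suppose that $\bs$ is a sequence of
real-valued Borel functions on a Polish space, and that $C$ is a Borel subset
of $\lbf$ such that $f_L$ is Baire-1 for each $L\in C$. Then
$\sup\{\alpha(f_L):L\in C\}<\omega_1$.}
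\bigskip

\noindent The proof in \cite{Do} first shows, by two transfinite inductions,
that $\alpha$ can be computed on countable compact sets. It then uses the
Arsenin-Kunugui theorem to check that the separation derivative is a Borel
operation on compact sets, and concludes by the theory of parameterized
$\PB^1_1$-ranks. We replace each derived set by a sequence of its points.
The resulting relation between sequences is Borel by inspection, and it is
well-founded by Baire's theorem. So the classical boundedness theorem for
well-founded relations applies at once. Bounding ordinal indices by means of
well-founded trees is a familiar method in this subject (see \cite{Bou},
\cite{ADK} and \cite{HMO}); the saving comes from the choice of the relation.

The other theorem \cite[Theorem B]{Do} concerns the complexity of $\lbf$.
Its second part deals with a subclass, recalled in Definition \ref{d1}, of the
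pre-metric compacta of S. Todor\v{c}evi\'{c} \cite{To2}.
\bigskip

\noindent \textbf{Theorem B.} \textit{Suppose that $\bs$ is a dense sequence
in a Rosenthal compact $\kk$.
\begin{enumerate}
\item[(1)] The set $\lbf$ is $\PB^1_1$-complete whenever $\kk$ is not first
countable.
\item[(2)] The set $\lbf$ is Borel whenever $\kk$ is pre-metric of degree
exactly two.
\end{enumerate}}
\bigskip

\noindent In \cite{Do}, part (2) rests on Debs' theorem, on the
Bourgain-Fremlin-Talagrand theorem and on the uniformization of Borel sets with
$K_\sg$ sections. We observe that the convergence of a subsequence is witnessed
by a second subsequence, which has to be controlled only on a countable set.
This makes all three tools unnecessary.

Part (1) is deduced in \cite{Do} from a lemma of A. Krawczyk
\cite[Lemma 2]{Kra} on analytic bi-sequential ideals, together with the
bi-sequentiality theorem of R. Pol \cite{Pol} and the
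Bourgain-Fremlin-Talagrand theorem. An extension of Krawczyk's lemma was
obtained by Dodos and V. Kanellopoulos \cite{DK}, using Milliken's theorem and
Todor\v{c}evi\'{c}'s work on analytic gaps \cite{To1}. We keep Krawczyk's plan
of building a copy of $\bt$ with the help of ultrafilters. We carry it out on
open sets, however, with a notion of largeness read off from the definition of
a non-$G_\delta$ point. There is then no analytic ideal to represent and no
orthogonal to identify, and convergence is checked one point at a time by
K\"{o}nig's lemma. The case of bi-sequentiality that we need is proved in full
(Lemma \ref{l1}).


\section{Preliminaries}

Every Polish space is taken with a fixed compatible complete metric $\rho$,
and spaces of functions carry the pointwise topology. We abbreviate
$\{x:g(x)<a\}$ to $[g<a]$, and similarly for $[g>b]$. Apart from K\"{o}nig's
lemma, we quote only the following classical facts; the numbers refer to
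\cite{Ke}.
\begin{enumerate}
\item[(F1)] The restriction of a Baire-1 function on a Polish space to a
non-empty closed set has a point of continuity (Baire, 24.15).
\item[(F2)] If $\prec$ is a well-founded $\SB^1_1$ relation on a Polish space
$Y$, then there are $\theta<\omega_1$ and $r:Y\to\theta$ such that $u\prec v$
implies $r(u)<r(v)$ (31.1).
\item[(F3)] A set which is both $\SB^1_1$ and $\PB^1_1$ is Borel
(Souslin, 14.11).
\item[(F4)] Countably many real-valued Borel functions on a Polish space can
be made continuous by passing to a finer Polish topology (13.11).
\item[(F5)] In the space $\tr$ of trees on $\nn$, the set $\wf$ of
well-founded trees is $\PB^1_1$-complete (27.1).
\end{enumerate}
Here a tree is a subset of $\bt$ closed under initial segments, and it is
well-founded if it has no infinite branch. We write $|t|$ for the length of
$t$, $t^\con k$ for $t$ followed by $k$, and $\sg|k$ for the first $k$ terms
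of $\sg$.
\bigskip

\noindent \textbf{Cluster points.} Let $\bs$ be a pointwise bounded sequence
of Borel functions on a Polish space $X$, and let $\kk$ be its closure in
$\rr^X$, which is compact. The set $\lbf$ is $\PB^1_1$, since convergence of
$(f_n(x))_{n\in L}$ is a Borel condition on $(L,x)$. For $f\in\kk$ and
$A\subseteq\nn$ put
\[ \llf=\{L\in\lbf:f_L=f\} \quad\text{and}\quad
\kk_A=\bigcap_m \overline{\{f_n:n\in A,\ n\geq m\}}. \]
The set $\kk_A$ is compact, it is non-empty exactly when $A$ is infinite, and
$\kk_{A\cup B}=\kk_A\cup\kk_B$. The following are immediate from compactness,
density, and the metrizability of $\rr^D$, respectively.
\begin{enumerate}
\item[(K1)] $L\in\llf$ if and only if $\kk_L=\{f\}$.
\item[(K2)] Every $g\in\kk$ which is not one of the $f_n$ belongs to $\kk_\nn$.
\item[(K3)] If $g\in\kk_\nn$ and $D\subseteq X$ is countable, then some
subsequence of $(f_n)_n$ converges to $g$ at every point of $D$.
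\end{enumerate}
\bigskip

\noindent \textbf{The separation rank.} Let $g:X\to\rr$ and $a<b$. For an
arbitrary set $E\subseteq X$, closed or not, put
\[ \partial_g E=\overline{E\cap[g<a]}\cap\overline{E\cap[g>b]}. \]
The reals $a,b$ will be clear from the context. The operation $\partial_g$ is
monotone and has the following two properties.
\begin{enumerate}
\item[(D1)] If $g$ is Baire-1, then no non-empty set $E$ satisfies
$E\subseteq\partial_gE$.
\item[(D2)] Every non-empty set $E$ has a non-empty countable subset $Q$ with
$\partial_gQ=\partial_gE$.
\end{enumerate}
Indeed, if $E\subseteq\partial_gE$, then $g|_{\overline{E}}$ has no point of
continuity, so (D1) follows from (F1). For (D2), let $Q$ contain countable
dense subsets of $E\cap[g<a]$ and of $E\cap[g>b]$.

Let $X^0_g=X$ and $X^{\xi+1}_g=\partial_gX^\xi_g$, and take intersections at
limit ordinals. These closed sets decrease. If $g$ is Baire-1, then by (D1)
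they become empty at a countable stage, and the first such stage is denoted by
$\alpha(g,a,b)$. The separation rank $\alpha(g)$ is the supremum of
$\alpha(g,a,b)$ over all rationals $a<b$ (see \cite{KL}).


\section{Boundedness of the separation rank}

\subsection{The main argument}

We prove Theorem A for analytic sets $C$, as this costs nothing more.
\begin{thm}
\label{t1} Let $\bs$ be a sequence of real-valued Borel functions on a Polish
space $X$. If $C\subseteq\lbf$ is $\SB^1_1$ and $f_L$ is Baire-1 for each
$L\in C$, then $\sup\{\alpha(f_L):L\in C\}<\omega_1$.
\end{thm}
\begin{proof}
It suffices to bound $\alpha(f_L,a,b)$ for fixed rationals $a<b$. For
$\xx=(x_i)_i\in X^\nn$ let $Q(\xx)=\{x_i:i\in\nn\}$. Define a relation on
$[\nn]\times X^\nn$ by
\[ (M,\yy)\prec(L,\xx) \Leftrightarrow (M=L\in C) \ \wedge \
\big(Q(\xx)\subseteq\partial_{f_M}Q(\yy)\big). \]
It is $\SB^1_1$, because for $M\in C$ the inclusion is equivalent to the Borel
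condition
\begin{equation}
\label{e1}
\begin{split}
\forall i,k \ \exists j,l \ \big[\ & \rho(x_i,y_j)<2^{-k} \ \wedge \
\limsup_{n\in M}f_n(y_j)<a \ \wedge \\
& \rho(x_i,y_l)<2^{-k} \ \wedge \ \liminf_{n\in M}f_n(y_l)>b \ \big].
\end{split}
\end{equation}
It is also well-founded. For if $(L,\xx^{k+1})\prec(L,\xx^k)$ for all
$k\in\nn$, then $E=\bigcup_kQ(\xx^k)$ satisfies $E\subseteq\partial_{f_L}E$,
contrary to (D1). Let $\theta<\omega_1$ and $r$ be given by (F2).

Now let $L\in C$ and $g=f_L$. For each $\xi<\alpha(g,a,b)$ use (D2) to choose
a sequence $\xx^\xi$ in $X^\xi_g$ with $\partial_gQ(\xx^\xi)=X^{\xi+1}_g$.
If $\xi<\zeta<\alpha(g,a,b)$, then
\begin{equation}
\label{e2} Q(\xx^\zeta)\subseteq X^\zeta_g\subseteq X^{\xi+1}_g
=\partial_gQ(\xx^\xi),
\end{equation}
and so $(L,\xx^\xi)\prec(L,\xx^\zeta)$. Thus $\xi\mapsto r(L,\xx^\xi)$ is
strictly increasing, and $\alpha(g,a,b)\leq\theta$.
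\end{proof}

\subsection{An application of the method}

In \cite{Do}, Theorem A is combined with Debs' theorem to recover the following
result of S. A. Argyros, Dodos and Kanellopoulos \cite{ADK}, which extends a
theorem of Bourgain \cite{Bou}. A small change in the relation $\prec$ gives
it directly. It will not be used later.
\begin{thm}
\label{t2} Let $(f_n)_n$ be a pointwise bounded sequence of Borel functions on
a Polish space $X$, all of whose cluster points are Baire-1. Then
$\sup\{\alpha(g):g\in\kk_\nn\}<\omega_1$. In particular, $\alpha$ is bounded
below $\omega_1$ on every separable Rosenthal compact.
\end{thm}
\begin{proof}
Fix rationals $a<b$, and let $(M,\yy)\prec(L,\xx)$ now mean that
$M\subseteq L$ and (\ref{e1}) holds. This relation is Borel. If
$(L_k,\xx^k)_k$ were an infinite descending sequence, compactness would give
$g\in\bigcap_k\kk_{L_k}$. Then (\ref{e1}) would yield
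$Q(\xx^k)\subseteq\partial_gQ(\xx^{k+1})$ for all $k$, contradicting (D1) as
before. So (F2) provides an ordinal $\theta<\omega_1$.

Given $g\in\kk_\nn$, choose $\xx^\xi$ for $\xi<\alpha(g,a,b)$ satisfying
(\ref{e2}). By (K3), there is $L\in[\nn]$ along which $(f_n)_n$ converges to
$g$ on the countable set $\bigcup_\xi Q(\xx^\xi)$. Then
$(L,\xx^\xi)\prec(L,\xx^\zeta)$ for $\xi<\zeta$, whence
$\alpha(g,a,b)\leq\theta$. The last assertion follows from (K2).
\end{proof}


\section{On the complexity of $\lbf$}

Throughout this section $\kk$ is a Rosenthal compact on a Polish space $X$,
and $\bs$ is a dense sequence in $\kk$.

\subsection{Compacta of degree exactly two}

We recall the notion introduced in \cite{Do}.
\begin{defn}
\label{d1} The compact $\kk$ is pre-metric of degree exactly two if there are
countable sets $D\subseteq X$ and $\mathcal{D}\subseteq\kk$ such that the set
$\{g\in\kk:g|_D=f|_D\}$ has at most two elements for every $f\in\kk$, and
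exactly two for every $f\in\kk\setminus\mathcal{D}$.
\end{defn}
The next statement is part (2) of Theorem B.
\begin{thm}
\label{t3} If $\kk$ is pre-metric of degree exactly two, then $\lbf$ is Borel.
\end{thm}
\begin{proof}
Take $D$ and $\mathcal{D}$ as in the definition, and add to $\mathcal{D}$ the
countably many members of $\kk$ which agree on $D$ with some $f_n$. Let $S$ be
the set of $L\in[\nn]$ for which there are $N\in[\nn]$ and $x\in X$ such that
\begin{enumerate}
\item[(i)] $(f_n(d))_{n\in L\cup N}$ converges for every $d\in D$, and
\item[(ii)] $(f_n(x))_{n\in L}$ and $(f_n(x))_{n\in N}$ converge to different
limits.
\end{enumerate}
Both conditions are Borel, so $S$ is $\SB^1_1$. We claim that
\begin{equation}
\label{e3} \lbf=S\cup\bigcup_{f\in\mathcal{D}}\llf.
\end{equation}
Let $L\in S$, with witnesses $N$ and $x$. By (i), all members of
$\kk_L\cup\kk_N$ agree on $D$, so there are at most two of them. By (ii), the
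non-empty sets $\kk_L$ and $\kk_N$ are disjoint. Hence $\kk_L$ is a singleton
and $L\in\lbf$. Conversely, let $L\in\lbf$ with $f_L\notin\mathcal{D}$. Choose
$g\in\kk$ and $x\in X$ with $g|_D=f_L|_D$ and $g(x)\neq f_L(x)$. Since
$f_L\notin\mathcal{D}$, the function $g$ is none of the $f_n$. By (K2) and
(K3), there is $N\in[\nn]$ along which $(f_n)_n$ converges to $g$ on
$D\cup\{x\}$. Then $N$ and $x$ witness that $L\in S$. This proves (\ref{e3}).

Each $f\in\kk$ is determined within $\kk$ by its values on $D\cup\{x\}$, for a
suitable point $x$. By (K1), we have $L\in\llf$ if and only if
$(f_n)_{n\in L}$ converges to $f$ on this countable set, so $\llf$ is Borel.
Therefore $\lbf$ is $\SB^1_1$ by (\ref{e3}), and Borel by (F3).
\end{proof}

\subsection{Compacta which are not first countable}

A $G_\delta$ point of a compact Hausdorff space has a countable neighborhood
base. In view of (F5), part (1) of Theorem B thus follows from the next
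statement.
\begin{thm}
\label{t4} Let $f$ be a non-$G_\delta$ point of $\kk$. There is a continuous
map $\Psi:\tr\to[\nn]$ such that $\Psi(T)\in\llf$ if $T\in\wf$, and
$\Psi(T)\notin\lbf$ if $T\notin\wf$.
\end{thm}
By (F4) we may assume that $f$ and all the $f_n$ are continuous; the members of
$\kk$ remain Baire-1. In order to treat all degrees of approximation to $f$ at
once, we work in the Polish space $Z=X\times\nn$ and set
\[ \hat{g}(x,j)=j\,|g(x)-f(x)| \qquad (g\in\kk). \]
Each $\hat{g}$ is Baire-1, the map $g\mapsto\hat{g}$ is continuous, and the
functions $h_n=\hat{f}_n$ are continuous on $Z$. For $A\subseteq\nn$ let
\[ Z(A)=\{z\in Z: h_n(z)\leq 1 \text{ for all } n\in A\}. \]
Notice that $Z(A)$ grows as $A$ shrinks.

The first lemma is a form of Pol's theorem \cite{Pol}. Its proof, by exhaustion
and a Cantor scheme, is of a kind that goes back to \cite{Ro}, \cite{BFT} and
\cite{De}.
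\begin{lem}
\label{l1} Let $p$ be an ultrafilter on $\nn$ with $\lim_pf_n=f$. Then there
are sets $B_0\supseteq B_1\supseteq\dots$ in $p$ with $Z=\bigcup_kZ(B_k)$.
\end{lem}
\begin{proof}
Call a subset of $Z$ covered if it lies in the union of countably many sets
$Z(B)$ with $B\in p$. As $p$ is closed under finite intersections, it is enough
to show that $Z$ is covered. The union $G$ of all covered open sets is covered,
by the Lindel\"{o}f property. Suppose that $F=Z\setminus G$ is non-empty.

Let $V$ be a non-empty relatively open subset of $F$. Then $V$ is not covered,
since $V\cup G$ is open and larger than $G$. Hence
$\{n:h_n\leq1 \text{ on } V\}\notin p$. On the other hand, $\lim_ph_n=0$
pointwise. Consequently
\[ \big\{n: V\cap[h_n<1/2]\neq\varnothing \text{ and }
V\cap[h_n>1]\neq\varnothing\big\}\in p, \]
and so a single $n$ serves for any finitely many such sets $V$. Starting from
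$V_\varnothing=F$, we can therefore choose integers $m_k$ and non-empty
relatively open sets $V_s\subseteq F$, $s\in\ct$, such that for $|s|=k$ the
sets $V_{s^\con0}$ and $V_{s^\con1}$ have diameter at most $2^{-k}$ and
\[ \overline{V_{s^\con0}}\subseteq V_s\cap[h_{m_k}<1/2], \qquad
\overline{V_{s^\con1}}\subseteq V_s\cap[h_{m_k}>1]. \]
For $\sg\in2^\nn$ let $z_\sg$ be the point of $\bigcap_kV_{\sg|k}$; it depends
continuously on $\sg$. Let $g\in\kk$ be a cluster point of $(f_{m_k})_k$. The
Baire-1 function $\sg\mapsto\hat{g}(z_\sg)$ is at most $1/2$ when $\sg$ is
eventually $0$, and at least $1$ when $\sg$ is eventually $1$. It has no point
of continuity, contrary to (F1).
\end{proof}
Let $A\subseteq\nn$ and let $U\subseteq Z$ be open. We call the pair $(A,U)$
\textit{large} if for every countable $D\subseteq X$ there is $g\in\kk_A$ with
\[ g|_D=f|_D \quad\text{and}\quad U\cap[\hat{g}>1]\neq\varnothing. \]
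Otherwise we call it \textit{small}. A small pair stays small when $A$ or $U$
shrinks. By taking the union of the witnessing sets $D$, we see that smallness
is also preserved by finite unions in the first coordinate and by countable
unions in the second.

The pair $(\nn,Z)$ is large. Indeed, given $D$, enlarge it so that every
$f_n\neq f$ differs from $f$ somewhere on $D$. The $G_\delta$ set
$\{g\in\kk:g|_D=f|_D\}$ contains some $g\neq f$. Then $g\in\kk_\nn$ by (K2),
and $\hat{g}$ exceeds $1$ somewhere.
\begin{lem}
\label{l2} Let $(A,U)$ be large.
\begin{enumerate}
\item[(i)] There are sets $A\supseteq A_0\supseteq A_1\supseteq\dots$ such that
every $(A_k,U)$ is large and $Z=\bigcup_kZ(A_k)$.
\item[(ii)] Given $m\in\nn$ and $\ee>0$, there are $n\in A$ with $n\geq m$ and
an open set $V$ of diameter at most $\ee$ such that
$\overline{V}\subseteq U\cap[h_n>1]$ and $(A,V)$ is large.
\end{enumerate}
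\end{lem}
\begin{proof}
(i) The sets $B\subseteq\nn$ for which $(A\cap B,U)$ is small form a proper
ideal. Let $p$ be an ultrafilter disjoint from it. For $x\in X$ and $\delta>0$
the set $\{n:|f_n(x)-f(x)|\geq\delta\}$ is in the ideal, as witnessed by
$D=\{x\}$. Thus $\lim_pf_n=f$. Put $A_k=A\cap B_k$, with $B_k$ as in Lemma
\ref{l1}.

(ii) Let $W$ be the union of the open sets $U\cap[h_n>1]$ for $n\in A$,
$n\geq m$. It contains $U\cap[\hat{g}>1]$ for every $g\in\kk_A$, so $(A,W)$ is
large. Write $W$ as a countable union of open sets $V$ of diameter at most
$\ee$, each with closure inside one of these sets $U\cap[h_n>1]$. For one of
them $(A,V)$ is large.
\end{proof}
\begin{proof}[Proof of Theorem \ref{t4}]
Fix an injection $e:\bt\to\nn$. We define large pairs $(A_t,U_t)$ for
$t\in\bt$ and integers $n_t$ for $t\neq\varnothing$, starting from
$(A_\varnothing,U_\varnothing)=(\nn,Z)$. Given $(A_t,U_t)$, part (i) of Lemma
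\ref{l2} provides the sets $A_{t^\con k}$. Part (ii), applied to each
$(A_{t^\con k},U_t)$, then provides $n_{t^\con k}$ and $U_{t^\con k}$. In this
way we arrange the following.
\begin{enumerate}
\item[(P1)] $A_t\supseteq A_{t^\con0}\supseteq A_{t^\con1}\supseteq\dots$ and
$Z=\bigcup_kZ(A_{t^\con k})$.
\item[(P2)] If $s=t^\con k$, then $n_s\in A_s$, $n_s\geq e(s)$,
$\overline{U_s}\subseteq U_t\cap[h_{n_s}>1]$ and
$\mathrm{diam}(U_s)\leq2^{-|s|}$.
\end{enumerate}
As in \cite{Do}, we pad every tree with a fixed infinite well-founded one. Let
$T_0=\{t:|t|\leq1\}$ and
\[ \Psi(T)=\{n_t: t\in T\cup T_0,\ t\neq\varnothing\}. \]
The map $t\mapsto n_t$ is finite-to-one, so $\Psi(T)$ is infinite and $\Psi$ is
continuous.

Suppose that $T\in\wf$, and let $z=(x,j)\in Z$ with $j\geq1$. By (P1), the set
$\{t:z\notin Z(A_t)\}$ is a finitely splitting tree. By K\"{o}nig's lemma, its
intersection with the well-founded tree $T\cup T_0$ is finite. Since
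$n_t\in A_t$, it follows that $|f_n(x)-f(x)|\leq1/j$ for all but finitely many
$n\in\Psi(T)$. Hence $\Psi(T)\in\llf$.

Suppose that $T$ has an infinite branch $\sg$. The sets $U_{\sg|k}$ are
non-empty by largeness, so by (P2) they have a common point $(x,j)$. Then
$j\,|f_n(x)-f(x)|>1$ for the infinitely many integers $n=n_{\sg|k}\in\Psi(T)$,
$k\geq1$. So $(f_n)_{n\in\Psi(T)}$ does not converge to $f$. Its subsequence
indexed by $\Psi(T_0)$ does, by the previous paragraph. Hence
$\Psi(T)\notin\lbf$.
\end{proof}
\begin{rem}
The map $\Psi$ reduces $\wf$ to every set lying between $\llf$ and $\lbf$. The
argument therefore also reproves Krawczyk's theorem \cite{Kra} that $\llf$ is
not analytic when $f$ is a non-$G_\delta$ point.
\end{rem}


\end{document}
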